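# Minimal Energy Cost of Nonlinear Decoherence in a Trapped Ion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much energy a system–reservoir model needs to reproduce the damped Rabi oscillations of a trapped ion. The nonlinear decoherence model of Kuang, Zeng, and Tong gives the observed law exactly, but with infinite energy. We construct an exactly solvable positive Hamiltonian that gives the law within $\epsilon$ at all times with energy $(\bar\gamma/2\pi)\ln(1/\epsilon)+O(1)$, where $\bar\gamma$ is the mean decay rate. We prove that no model does better. We also show that every finite-level Lindblad equation can be reproduced with energy $O(\epsilon^{-1/2})$, and that this order is optimal whenever an explicit algebraic condition fails. For pure dephasing the classification is complete: the cost is either logarithmic, with an explicit coefficient, or of order $\epsilon^{-1/2}$.

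---

The motional state of a trapped ion can be read out by driving the first blue sideband and recording the population of the lower internal level. In the Lamb-Dicke regime, the law used to fit the NIST data [1] is

$$P_\downarrow(t)=\frac12\Big\{1+\sum_n p_n\cos(2gt\sqrt{n+1})\,e^{-\gamma_nt}\Big\},\tag{1}$$

where $p_n$ is the initial phonon distribution and $g$ is the sideband coupling. The fitted rates are

$$\gamma_n=\gamma_0(n+1)^\nu,\qquad \nu\approx0.7 .\tag{2}$$

Several accounts of this damping exist. Schneider and Milburn [2] studied laser noise, and Murao and Knight [3] studied reservoirs acting on the transition and on the trap. Bonifacio *et al.* [4] obtained the exponent from pulse-area noise beyond the Lamb-Dicke limit, and Di Fidio and Vogel [5] attributed the damping to jumps to an auxiliary level. These descriptions are stochastic or Markovian. Kuang, Zeng, and Tong [6] instead solved a Hamiltonian model, in which a nonlinear function of the sideband interaction couples to oscillators, and obtained Eqs. (1) and (2) exactly. Their spectral density, however, makes the reorganization energy diverge at both low and high frequencies.

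How much of this divergence is necessary? Burgarth and Facchi [7] obtained exactly exponential dephasing from a positive Hamiltonian, again with infinite mean energy. Vom Ende [8] excluded bounded Hamiltonians as sources of exact Markovian dissipation. Recently Nakabayashi [9], extending an argument of Chiu, Sudarshan, and Misra [10], excluded every Hamiltonian that is bounded below and has finite mean energy. These results concern exact agreement. To our knowledge, the least energy needed for a given accuracy has not been determined. In this paper we find it for Eq. (1), up to a bounded term, and exhibit an optimal model. We then treat complete master equations, where two very different cost laws appear.

We set $\hbar=1$. The sideband Hamiltonian $H_S=g(a^\dagger\sigma_++a\sigma_-)$ has the eigenstate $|\uparrow,0\rangle$ and the doublets $|n,\pm\rangle=(|\downarrow,n\rangle\pm|\uparrow,n+1\rangle)/\sqrt2$, with energies $\pm g\sqrt{n+1}$. The ion starts in $|\downarrow\rangle\langle\downarrow|\otimes\sum_np_n|n\rangle\langle n|$. We allow any positive rates for which

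$$\bar\gamma=\sum_np_n\gamma_n,\qquad \bar g=g\sum_np_n\sqrt{n+1},\qquad \Delta=\sum_np_n\frac{\gamma_n}{\bar\gamma}\ln\frac{\gamma_n}{\bar\gamma}\tag{3}$$

are finite. For the rates (2), a finite mean phonon number suffices. For a Fock state, $\Delta=0$.

By a *model* we mean any reservoir, initially uncorrelated with the system, together with a time-independent self-adjoint total Hamiltonian $H\ge0$. Any Hamiltonian that is bounded below takes this form after a shift. The *energy* $E$ of the model is the initial expectation of $H$. Mixed states are purified with a spectator system. For $0<\epsilon<1$, let $E_P(\epsilon)$ be the infimum of $E$ over models whose population differs from Eq. (1) by at most $\epsilon$ for all $t\ge0$.

Two elementary facts will be used repeatedly. The first is

$$\frac2\pi\int_0^\infty\frac{1-\cos\omega t}{\omega^2}\,d\omega=|t| .\tag{4}$$

Let $A(t)=\int e^{-i\omega t}\mu(d\omega)$, where $\mu$ is a probability measure on $[0,\infty)$ with mean $E$. Exchanging the roles of $\omega$ and $t$ in Eq. (4), and using $1-\cos y\le|y|$, we get

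$$E=\frac2\pi\int_0^\infty\frac{1-\operatorname{Re}A(t)}{t^2}\,dt,\qquad 1-\operatorname{Re}A(t)\le E|t| .\tag{5}$$

The second fact concerns displaced oscillators. For real, square-integrable $c_\omega$, the operator

$$h[c]=\int_0^\infty\omega\,(b_\omega^\dagger+c_\omega)(b_\omega+c_\omega)\,d\omega\tag{6}$$

is a unitary displacement of the free Hamiltonian, so it is positive. Its vacuum expectation is $\int\omega c_\omega^2\,d\omega$. It evolves the vacuum into the coherent state with amplitude

$$\alpha_t(\omega)=c_\omega(e^{-i\omega t}-1),\qquad|\alpha_t(\omega)|^2=2c_\omega^2(1-\cos\omega t),\tag{7}$$

multiplied by a phase that depends only on $c^2$.

Our model for the ion is

$$H=\sum_{n,\,s=\pm}|n,s\rangle\langle n,s|\otimes\Big\{(1+s)g\sqrt{n+1}+h[s\sqrt{\gamma_n}\,c]+\max(s\xi_n,0)\Big\}+|\uparrow,0\rangle\langle\uparrow,0|\otimes h[0].\tag{8}$$

The first term in braces is $H_S+|H_S|$, which has the same doublet splittings as $H_S$. The second is the nonlinear coupling of Ref. [6], restricted to a band. We take $c_\omega^2=1/(2\pi\omega^2)$ for $\bar\gamma<\omega<\bar\gamma/\epsilon$ and zero otherwise, and start the oscillators in the vacuum.

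The third term replaces the omitted low frequencies by static reservoir variables, coupled as in Ref. [7]. The $\xi_n$ are independent symmetric random variables, realized as multiplication operators, with

$$\langle e^{-i\xi_nt}\rangle=\exp\Big[-\frac{2\gamma_n}{\pi}\int_0^{\bar\gamma}\frac{1-\cos\omega t}{\omega^2}\,d\omega\Big].\tag{9}$$

They exist by the Lévy–Khintchine theorem and have variance $2\gamma_n\bar\gamma/\pi$. Every term of Eq. (8) is positive, and $H$ commutes with $H_S$.

The two members of a doublet drive the oscillators into the coherent states $\pm\sqrt{\gamma_n}\,\alpha_t$, with equal phases. Their overlap is $\exp(-2\gamma_n\int|\alpha_t|^2d\omega)$. Multiplying by Eq. (9), we find that the population is exactly Eq. (1) with $e^{-\gamma_nt}$ replaced by $e^{-\gamma_n\theta(t)}$, where

$$\theta(t)=\frac2\pi\int_0^{\bar\gamma/\epsilon}\frac{1-\cos\omega t}{\omega^2}\,d\omega .\tag{10}$$

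By Eq. (4), $0\le t-\theta(t)\le4\epsilon/(\pi\bar\gamma)$. The error is therefore at most $2\epsilon/\pi$ at all times. The energy is

$$E=\bar g+\frac{\bar\gamma}{2\pi}\ln\frac1\epsilon+\frac12\sum_np_n\langle|\xi_n|\rangle ,\tag{11}$$

and the last term is at most $\bar\gamma/\sqrt{2\pi}$ by the Cauchy–Schwarz inequality.

Now take an arbitrary model with error at most $\epsilon$, and let $A(t)$ be the survival amplitude of its purified initial state. That state lies in the range of $|\downarrow\rangle\langle\downarrow|$, so the population at time $t$ is at least $|A(t)|^2$. This is the starting point of Ref. [9]. It gives

$$1-\operatorname{Re}A(t)\ge\frac{1-|A(t)|^2}{2}\ge\frac14\sum_np_n(1-e^{-\gamma_nt})-\frac\epsilon2 .$$

Since $1-e^{-y}\ge y/(1+y)$, we have $\int_\tau^\infty(1-e^{-\gamma t})t^{-2}dt\ge\gamma\ln(1/\gamma\tau)$. Keeping only $t\ge\tau$ in Eq. (5) yields

$$E\ge\frac1{2\pi}\sum_np_n\gamma_n\ln\frac1{\gamma_n\tau}-\frac{\epsilon}{\pi\tau}.\tag{12}$$

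Choosing $\tau=2\epsilon/\bar\gamma$ and combining with Eq. (11), we obtain our first result:

$$\boxed{\;\frac{\bar\gamma}{2\pi}\Big(\ln\frac1{2\epsilon}-1-\Delta\Big)\le E_P(\epsilon)\le\frac{\bar\gamma}{2\pi}\ln\frac1\epsilon+\frac{\bar\gamma}{\sqrt{2\pi}}+\bar g\;}\tag{13}$$

The lower bound assumes nothing about the form of the coupling. The model (8) is thus optimal among all reservoirs, up to an additive term independent of $\epsilon$.

Equation (1) tests only the coherence within each doublet. We next require the whole reduced dynamics $\Lambda_t$ of a $d$-level system to follow a Lindblad equation, with generator

$$\mathcal L\rho=G\rho+\rho G^\dagger+\sum_kL_k\rho L_k^\dagger,\qquad G=-iH_0-\tfrac12K,\qquad K=\sum_kL_k^\dagger L_k .\tag{14}$$

We choose the $L_k$ traceless and assume that they are not all zero. Let $E_{\mathcal L}(\epsilon)$ be the infimum of the energy, maximized over initial system states, among models with $\|\Lambda_t-e^{t\mathcal L}\|_\diamond\le\epsilon$ for all $t\ge0$. The cost is governed by

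$$\lambda=\sup_Y\Gamma(Y),\qquad\Gamma(Y)=\operatorname{tr}YK-\sum_k|\operatorname{tr}YL_k|^2 ,\tag{15}$$

where $Y$ runs over Hermitian matrices of unit trace, *not necessarily positive*.

Because $\Gamma$ is a concave quadratic function, there are two possibilities. In the first, some traceless Hermitian $Z$ has $\operatorname{tr}ZL_k=0$ for all $k$ but $\operatorname{tr}ZK\ne0$. Then $\lambda=\infty$.

In the second, the supremum is attained at some $Y$. Put $z_k=\operatorname{tr}YL_k$. Stationarity says that $\sum_k(L_k-z_k)^\dagger(L_k-z_k)$ is a multiple of the identity, and taking its trace against $Y$ shows that the multiple is $\lambda$. Hence

$$\mathcal L=-i[H',\cdot\,]+\lambda(\Phi-\mathrm{id}),\qquad\Phi(\rho)=\frac1\lambda\sum_k(L_k-z_k)\rho(L_k-z_k)^\dagger ,\tag{16}$$

where $\Phi$ is a channel and $H'=H_0+\frac i2\sum_k(\bar z_kL_k-z_kL_k^\dagger)$.

Our second result consists of four bounds. The first holds for all $\epsilon$, and the others hold as $\epsilon\to0$, with constants depending only on $\mathcal L$:

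$$E_{\mathcal L}(\epsilon)\le4\sqrt{\|\mathcal L^2\|_\diamond/\epsilon}\qquad\text{for every }\mathcal L,\tag{17}$$

$$E_{\mathcal L}(\epsilon)\ge c_{\mathcal L}/\sqrt\epsilon,\quad c_{\mathcal L}>0,\qquad\text{if }\lambda=\infty,\tag{18}$$

$$E_{\mathcal L}(\epsilon)\ge\frac\lambda\pi\ln\frac1\epsilon-O\Big(\sqrt{\ln(1/\epsilon)}\Big)\qquad\text{if }\lambda<\infty,\tag{19}$$

$$E_{\mathcal L}(\epsilon)\le\frac\lambda\pi\ln\frac1\epsilon+O\Big(\ln\ln\frac1\epsilon\Big)\qquad\text{if }\lambda<\infty\text{ and }\Phi\text{ commutes with }[H',\cdot\,].\tag{20}$$

For the upper bounds we combine clock-driven control [11] with the idea of a random evolution time [4,12]. Take a clock with Hamiltonian $h\ge0$, initial state $\Omega_c$, and a self-adjoint reading $X\ge0$ such that $X\Omega_c=0$. Let $\Psi_x$ be a continuous or discrete family of channels with $\Psi_0=\mathrm{id}$.

Choose unitaries $U_x$ that implement $\Psi_x$ on the system and an ancilla prepared in $|0\rangle$, with $U_0=1$. The choice can be made measurable: read Kraus operators from the square root of the Choi matrix, and complete the isometry by the Gram–Schmidt procedure. With $\Pi$ the spectral measure of $X$, set

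$$W=\int U_x\otimes\Pi(dx),\qquad H=W(H'+h)W^\dagger ,$$

where $H'$ is a system Hamiltonian shifted to be positive. Then $H\ge0$, and $W$ fixes every initial state $\psi\otimes|0\rangle\otimes\Omega_c$. Consequently

$$\Lambda_t(\rho)=\mathbb E_t\big[\Psi_X(e^{-iH't}\rho e^{iH't})\big],\qquad E\le\|H'\|+\langle h\rangle ,\tag{21}$$

where $\mathbb E_t$ averages over the distribution of $X$ in the state $e^{-iht}\Omega_c$.

To prove Eq. (20), let the clock be $h[c]$ in its vacuum, let $X$ be the number of quanta, and put $\Psi_j=\Phi^j$. Take $c_\omega^2=\lambda(1-\cos\omega T)/(\pi\omega^2)$ for $\omega<\omega_c$ and zero otherwise. By Eq. (7), $X$ is Poisson distributed with mean $\lambda\vartheta(t)$, where

$$\vartheta(t)=\frac2\pi\int_0^{\omega_c}\frac{(1-\cos\omega T)(1-\cos\omega t)}{\omega^2}\,d\omega .\tag{22}$$

Expanding the product and using Eq. (4) shows that the integral to infinity would give $\min(t,T)$. Thus $0\le\min(t,T)-\vartheta(t)\le8/(\pi\omega_c)$.

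With $\mathcal D=\lambda(\Phi-\mathrm{id})$, we have $\mathbb E_t\Phi^X=e^{\vartheta(t)\mathcal D}$. The eigenvalues of $\Phi$ lie in the unit disc, so the nonzero eigenvalues of $\mathcal D$ have negative real parts. The bounded semigroup $e^{t\mathcal D}$ therefore converges exponentially, at some rate $\kappa>0$.

The two terms of Eq. (16) commute by assumption, so the error in Eq. (21) is at most $16\lambda/(\pi\omega_c)+O(e^{-\kappa T})$ for all $t$. It suffices to take $\omega_c=O(1/\epsilon)$ and $T=O(\ln(1/\epsilon))$. The clock energy is

$$\frac\lambda\pi\int_0^{\omega_cT}\frac{1-\cos y}{y}\,dy=\frac\lambda\pi\ln(\omega_cT)+O(1),$$

which proves Eq. (20).

For Eq. (17) we need an unbiased stopwatch that starts at exactly zero. For every $w>0$ we construct a clock, with $h\ge0$, $X\ge0$ and $X\Omega_c=0$, such that

$$\langle h\rangle\le2w,\qquad\mathbb E_tX=t,\qquad\mathbb E_t(X-t)^2\le8/w^2\qquad(t\ge0).\tag{23}$$

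It has two independent parts.

The first part lives on $L^2(0,B)$ with $B=\pi w/\sqrt2$. Its Hamiltonian is multiplication by the coordinate $p$. Its initial state is the sine state familiar from optimal clocks [13], $\chi(p)=\sqrt{2/B}\sin(\pi p/B)$, which has energy $B/2$. Extend $\chi$ by zero to the real line and write $q=i\,d/dp$, so that $\|q\chi\|^2=2/w^2$.

Let $\zeta(p)$ be any finite linear combination of the functions $e^{-ipt}$, $t\in\mathbb R$. The vectors $\zeta\chi$ are dense in $L^2(0,B)$, and on them we define

$$X_1(\zeta\chi)=\big[\,|q|(\zeta\chi)-\zeta\,|q|\chi\,\big]\Big|_{(0,B)} .\tag{24}$$

By Eq. (4) and Plancherel's theorem, the quadratic form of $|q|$ is $\frac1{2\pi}\iint|u(p)-u(p')|^2(p-p')^{-2}dp\,dp'$. Applying this form to $\zeta\chi$, and its polarization to the pair $(|\zeta|^2\chi,\chi)$, and subtracting, gives

$$\langle\zeta\chi|X_1|\zeta\chi\rangle=\frac1{2\pi}\iint\chi(p)\chi(p')\frac{|\zeta(p)-\zeta(p')|^2}{(p-p')^2}\,dp\,dp'\ge0 .\tag{25}$$

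This is a ground-state representation of the type used in Ref. [14]. We take for $X_1$ its Friedrichs extension, which is positive and annihilates $\chi$.

Put $\varphi(\omega)=\int\chi(p)\chi(p+\omega)\,dp$. Setting $\zeta=e^{-ipt}$ in Eq. (25) gives

$$\mathbb E_tX_1=\frac2\pi\int_0^\infty\varphi(\omega)\frac{1-\cos\omega t}{\omega^2}\,d\omega .\tag{26}$$

Since $\varphi\ge0$ and $1-\varphi(\omega)=\frac12\|\chi(\cdot+\omega)-\chi\|^2$, we also have $0\le1-\varphi(\omega)\le\min(1,\omega^2/w^2)$.

To bound the variance, note that $(X_1-t)e^{-ipt}\chi$ is the restriction to $(0,B)$ of $e^{-ipt}(|q+t|-|q|-t)\chi$. For $t\ge0$, the function in parentheses vanishes when $q\ge0$, and its modulus never exceeds $2|q|$. The distribution of $q$ is symmetric because $\chi$ is real. Hence $\operatorname{Var}X_1\le2\|q\chi\|^2=4/w^2$.

The second part supplies the mean that is missing from Eq. (26). It consists of oscillators $h[c]$, initially in the vacuum, with

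$$X_2=\int_0^\infty\ell(\omega)\,b^\dagger_\omega b_\omega\,d\omega,\qquad\ell(\omega)=\frac{\omega^{1/2}}{w^{3/2}},\qquad c_\omega^2=\frac{1-\varphi(\omega)}{\pi\omega^2\ell(\omega)} .\tag{27}$$

The bound on $1-\varphi$ makes $c$ square integrable. In the coherent state (7), $X_2$ has mean $\int\ell|\alpha_t|^2d\omega$ and variance $\int\ell^2|\alpha_t|^2d\omega$. The mean is Eq. (26) with $1-\varphi$ in place of $\varphi$. By Eq. (4), $X=X_1+X_2$ therefore has mean exactly $t$.

Using $\int_0^\infty\min(1,y^2)\,y^{-3/2}dy=8/3$, the oscillators have energy at most $8w/3\pi$, and $\operatorname{Var}X_2\le32/(3\pi w^2)$. Since $\pi/(2\sqrt2)+8/(3\pi)<2$ and $4+32/(3\pi)<8$, Eq. (23) follows.

Now use this clock in Eq. (21), with $H'=0$ and $\Psi_x=e^{x\mathcal L}$. For $x,t\ge0$, Taylor's formula gives

$$\|e^{x\mathcal L}-e^{t\mathcal L}-(x-t)\mathcal Le^{t\mathcal L}\|_\diamond\le\tfrac12\|\mathcal L^2\|_\diamond(x-t)^2 .$$

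The linear term averages to zero, so the error is at most $4\|\mathcal L^2\|_\diamond/w^2$ at all times. Setting this equal to $\epsilon$ proves Eq. (17).

We turn to the lower bounds. Consider any model with error at most $\epsilon$, finite energy $E$, and purified reservoir state $\Omega$. Fix a unit of time and put $\eta=\epsilon+t^2$. Below, $C$ and all implied constants are independent of the model, of $t$, and of $\epsilon$. For every $t\ge0$ we have $\|\Lambda_t-\mathrm{id}-t\mathcal L\|_\diamond\le C\eta$.

Let $M_j(t)=\langle j|e^{-iHt}|\Omega\rangle$ be the Kraus operators in a reservoir basis $\{|j\rangle\}$. To each Hermitian matrix $Y$ we associate the reservoir vector $v(Y)=\sum_j\operatorname{tr}(YM_j)\,|j\rangle$. Inner products of these vectors are matrix elements of the Choi matrix of $\Lambda_t$. Therefore

$$\langle v(Y)|v(Z)\rangle=\operatorname{tr}Y\operatorname{tr}Z+t\Big[\operatorname{tr}Y\operatorname{tr}ZG+\operatorname{tr}Z\,\overline{\operatorname{tr}YG}+\sum_k\overline{\operatorname{tr}YL_k}\operatorname{tr}ZL_k\Big]+O(\eta).\tag{28}$$

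The vector $u=v(1/d)$ has norm at most one. The function $A(t)=\langle\Omega|u\rangle$ is the Fourier transform of the energy distribution for a maximally mixed system state, whose mean is at most $E$. By Eq. (5),

$$\|\Omega-u\|^2\le2(1-\operatorname{Re}A)\le2Et .$$

For traceless Hermitian $Z$, put $f(t)=\langle\Omega|v(Z)\rangle$ and $Q=\sum_k|\operatorname{tr}ZL_k|^2$. Equation (28) gives $\langle u|v(Z)\rangle=t\operatorname{tr}ZG+O(\eta)$ and $\|v(Z)\|^2=Qt+O(\eta)$. Writing $\Omega=u+(\Omega-u)$, we obtain

$$|f(t)-t\operatorname{tr}ZG|\le C\eta+\sqrt{2Et\,(Qt+C\eta)}\qquad(t\ge0).\tag{29}$$

On the other hand, $f(t)=\operatorname{tr}[Z\langle\Omega|e^{-iHt}|\Omega\rangle]$ is defined for all real $t$, and it is the Fourier transform of a finite real measure on $[0,\infty)$. Thus $|f|\le C$ and $f(-t)=\overline{f(t)}$. Closing the contour in the lower half-plane gives

$$\int_{-\infty}^\infty\frac{f(t)}{(t-i\tau)^j}\,dt=0\qquad(\tau>0,\ j=2,3,\dots).\tag{30}$$

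The same analyticity underlies the obstructions to exponential decay in Refs. [15,16]. Here we apply it at short times.

Suppose first that $\lambda=\infty$, and choose $Z$ with $Q=0$ and $\operatorname{tr}ZK=2$. With $\beta=\operatorname{tr}ZH_0$, Eq. (29) gives, for all real $t$,

$$f(t)=-|t|-i\beta t+R(t),\qquad|R(t)|\le C\big(\eta+\sqrt{E|t|\eta}\big).$$

Insert this into Eq. (30) with $j=4$ and $\tau=\sqrt\epsilon$, so that $\eta=|t-i\tau|^2$. The term linear in $t$ integrates to zero, while $\int|t|(t-i\tau)^{-4}dt=-1/(3\tau^2)$. Hence

$$\frac13\le\tau^2\int_{-\infty}^\infty\frac{|R(t)|}{\eta^2}\,dt\le C\big(\tau+\sqrt{E\tau}\big).\tag{31}$$

For small $\epsilon$, this forces $E\tau$ to exceed a positive constant, which is Eq. (18).

Suppose next that $\lambda<\infty$. Let $Y$ maximize Eq. (15), and put $Z=Y-1/d$. Equation (28) gives $\|v(Y)\|^2=1-\lambda t+O(\eta)$. Since $|A+f|\le\|v(Y)\|\le\frac12(1+\|v(Y)\|^2)$, it follows that

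$$1-\operatorname{Re}A(t)\ge\tfrac12\lambda t+\operatorname{Re}f(t)-C\eta .$$

Keeping only $\epsilon\le t\le1$ in Eq. (5), and using the boundedness of $f$ for $|t|>1$, we find

$$E\ge\frac\lambda\pi\ln\frac1\epsilon+\frac1\pi\int_{|t|>\epsilon}\frac{f(t)}{t^2}\,dt-C .\tag{32}$$

By Eq. (30), we may subtract $(t-i\epsilon)^{-2}$ from the kernel $\mathbf 1_{|t|>\epsilon}\,t^{-2}$ without changing the integral. The modulus of the difference is at most $24\epsilon/(|t|+\epsilon)^3$.

Equation (29) for $|t|\le1$, and boundedness for $|t|>1$, give $|f(t)|\le C(1+\sqrt E)(|t|+\epsilon)$. The integral in Eq. (32) therefore has modulus at most $C(1+\sqrt E)$. We conclude that $E+C\sqrt E+C\ge(\lambda/\pi)\ln(1/\epsilon)$, which implies Eq. (19). This completes the proof of Eqs. (17)–(20).

These bounds settle the case of pure dephasing, in which $H_0$ and the $L_k$ are diagonal in a common basis. Assign to level $i$ the point $x_i$ with coordinates $\langle i|L_k|i\rangle$. The coherence between levels $i$ and $j$ decays at the rate $\gamma_{ij}=\frac12|x_i-x_j|^2$. With $y_i=Y_{ii}$,

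$$\Gamma(Y)=\sum_iy_i|x_i|^2-\Big|\sum_iy_ix_i\Big|^2=\sum_{i,j}y_iy_j\gamma_{ij}.\tag{33}$$

If all points lie on a sphere of radius $r$, translating its center to the origin shows that $\Gamma\le r^2$. Conversely, if $\lambda<\infty$, the stationarity condition above Eq. (16) places all points on a sphere of radius $\sqrt\lambda$. Both terms of Eq. (16) act by entrywise multiplication, so they commute. Letting $r$ be the least radius of a sphere through all the points, we obtain

$$\boxed{\;E_{\mathcal L}(\epsilon)=\begin{cases}\big(r^2/\pi+o(1)\big)\ln(1/\epsilon),&\text{if such a sphere exists},\\[2pt]\Theta(\epsilon^{-1/2}),&\text{otherwise}.\end{cases}\;}\tag{34}$$

For a single doublet, $r^2=\gamma_n/2$, in agreement with Eq. (13).

We now apply Eq. (34) to the ion, keeping a finite number of doublets, at least two. The damping factors of Ref. [6], without reservoir-induced phases, correspond to $\gamma_{ij}=\frac14\gamma_0(F_i-F_j)^2$ with $F_{n,\pm}=\pm(n+1)^{\nu/2}$. The points are collinear and at least three are distinct, so no sphere contains them. This master equation costs $\Theta(\epsilon^{-1/2})$ in every Hamiltonian realization. The same holds for white intensity noise [2], where the single Lindblad operator is proportional to $H_S$.

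Consider instead symmetric Lévy fluctuations of the pulse area, with stability index $2\nu$ and $0<\nu<1$. They give $\gamma_{ij}=\gamma_0|(e_i-e_j)/2g|^{2\nu}$, where the $e_i$ are the dressed energies, and so they reproduce Eqs. (1) and (2) as well. Following Schoenberg [17], for real nonzero $y$ with $\sum_iy_i=0$ we have

$$\sum_{i,j}y_iy_j\gamma_{ij}=-C_\nu\int_{-\infty}^\infty\Big|\sum_iy_ie^{ie_is}\Big|^2\frac{ds}{|s|^{1+2\nu}}<0,\qquad C_\nu>0 .$$

Thus Eq. (33) is bounded above on $\sum_iy_i=1$, and the cost is logarithmic. Two master equations with the same NIST signal can therefore have exponentially different energy costs.

The bounds also apply to dissipation. For spontaneous emission, with $L\propto\sigma_-$, the matrix $Z=\sigma_z$ shows that $\lambda=\infty$. The cost is again $\Theta(\epsilon^{-1/2})$.

In conclusion, the decay law of the NIST experiments can be reproduced by a positive, exactly solvable Hamiltonian of finite energy $E$, with an error of order $e^{-2\pi E/\bar\gamma}$, and no reservoir improves this order. For every dissipative master equation, Eqs. (18) and (19) make the no-go theorem of Ref. [9] quantitative. For all pure dephasing equations, and for all equations with $\lambda=\infty$, they are matched by explicit constructions. One case remains open: when $\lambda<\infty$ but the two terms of Eq. (16) do not commute, we have only the bounds (17) and (19). As in Ref. [6], the exponent $\nu$ is an input, so these results do not identify the noise source in the experiment.
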